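\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\Cadd}{C_{\mathrm{add}}}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\vol}{\mathsf{vol}}
\newcommand{\dil}{\mathsf{dil}}
\newcommand{\KL}{\mathsf{KL}}
\DeclareMathOperator*{\avg}{avg}

\title{Polynomial growth and lower bounds for additive spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many edges can be removed from a Cayley graph of polynomial growth if distances may increase only by an additive constant.
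For every infinite virtually nilpotent group of class at most two, there are invariant additive spanners of mean degree arbitrarily close to $2$.
It was recently asked by [Benjamini, 2026] whether this holds for all groups of polynomial growth, and whether an invariant additive spanner of the standard Cayley graph of the \emph{Cartan group}, the free nilpotent group of rank two and class three, can omit any edge at all.

We answer both questions in the negative, by proving the following.
\begin{itemize}
\item Every invariant random additive spanner of the Cartan graph is almost surely the whole graph. This was previously known for periodic spanners, and for laws that are ergodic under one particular translation.
\item Every deterministic additive spanner of the Cartan graph omits a set of edges of density zero, uniformly over all large balls. Moreover, there are finite $4$-regular Cayley graphs of bounded doubling dimension in which every spanner of constant additive error contains a $1-o(1)$ fraction of the edges.
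\end{itemize}
The main tool is an estimate of Kakeya type for well-spaced approximate lines in the Cartan group, whose constants do not depend on the length of the lines.
\end{abstract}

\section{Introduction}

An \emph{additive $L$-spanner} of a graph $G$ is a spanning subgraph $H$ with $d_H\le d_G+L$.
An \emph{additive spanner} is an additive $L$-spanner for some finite $L$.
Low-dimensional graphs often have very sparse additive spanners.
In the square grid one can keep every $m$-th row and column, and attach each remaining vertex by a single edge.
The error is $O(m)$, and the mean degree tends to $2$, which is the least that connectivity allows.

For an infinite Cayley graph $G$, this is measured by the \emph{additive cost} $\Cadd(G)$ \cite{Ben}.
It is the infimum of $\frac12\E\deg_H(1)$, over all $L$ and all random additive $L$-spanners $H$ whose law is invariant under left translations.
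One always has $\Cadd(G)\geq 1$, and equality holds for every Cayley graph of an infinite virtually nilpotent group of class at most two \cite[Section 3]{Ben}.
Benjamini \cite[Section 10]{Ben} asked whether $\Cadd(G)=1$ for every infinite Cayley graph of polynomial growth.
As a test case, he asked whether an invariant additive spanner of the Cartan graph can omit an edge with positive probability.
In this paper we settle both questions.

\subsection{Our contribution}

Let $\Gamma$ be the \emph{Cartan group}, that is, the free nilpotent group of class three on two generators $a,b$.
From now on $G$ denotes the \emph{Cartan graph}, with vertex set $\Gamma$ and edges $\{g,ga\}$ and $\{g,gb\}$.
It is $4$-regular, and its balls of radius $R$ have $\Theta(R^{10})$ vertices.

\paragraph*{Invariant spanners}
It is known that every periodic additive spanner of $G$ is equal to $G$, and that the same holds for an invariant law that is ergodic under the single translation $ab$ \cite[Section 3]{Ben}.
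A restriction on the law can change the answer completely: on the square grid, which has additive cost $1$, every additive spanner that is a factor of independent labels is the whole grid \cite{Ben}.
We remove all restrictions on the law.

\begin{theorem}\label{thm:main}
Let $H$ be a random spanning subgraph of the Cartan graph $G$, whose law is invariant under left translations.
If $H$ is almost surely an additive spanner, then $H=G$ almost surely.
In particular, $\Cadd(G)=2$.
\end{theorem}

The additive error is allowed to be random.
By the result quoted above, no such example exists in class two.

\paragraph*{Deterministic and finite spanners}
Theorem \ref{thm:main} also gives lower bounds that involve no randomness.
For a prime $p\geq 5$, let $G_p$ be the Cayley graph, with generators $a,b$, of the quotient of $\Gamma$ obtained by reducing the coordinates of Section \ref{sec:prelim} modulo $p$.
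It has $p^5$ vertices and $2p^5$ edges.
These graphs are quotients of $G$, so their doubling dimension is bounded.

\begin{theorem}\label{thm:finite}
For every $L$ and every $\eta>0$ there exists $R$ such that the following hold.
\begin{enumerate}
\item Every additive $L$-spanner of $G$ contains at least a $1-\eta$ fraction of the edges of every ball of radius at least $R$.
\item For every prime $p\geq R$, every additive $L$-spanner of $G_p$ contains at least a $1-\eta$ fraction of the edges of $G_p$.
\end{enumerate}
\end{theorem}

\subsection{Overview of techniques}

\paragraph*{High-level idea}
An element of $\Gamma$ is a planar lattice path, of which we remember the endpoint and three moments.
For every line $\ell$ in the plane, these data determine the integral of the squared deviation of the path from $\ell$.
Among monotone paths the integral is minimized by the path that rounds $\ell$ to the lattice.
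It follows that a spanner contains a path, which we call a \emph{shadow}, that follows the rounded line except for detours of finite total cost.
We choose a large well-spaced family of lines in the group, and show that their shadows are mostly disjoint.
This bounds the density of the spanner from below by an absolute constant.

\paragraph*{A failed attempt: Finding an intact line}
In the square grid, a nearly shortest ray in an axis direction is eventually straight, and one can then apply an ergodic theorem along it.
This fails for a rounded line of irrational slope.
When $\ell$ passes nearly midway between two lattice points, it is nearly free to round the wrong way.
A shadow may do so almost $\sqrt n$ times in $n$ steps, and each time it moves to a different lift of the line.
It can thus drift far from the original lift, and many shadows might merge into a sparse hierarchy of highways.

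\paragraph*{From crossings to disjoint paths}
Shadows of length $n$ can be forced to be well spaced only if there are so few of them that their total density does not grow like any power of $n$.
Hence we cannot afford the loss of $n^{\eps}$ that is customary in estimates for tubes.
We first show, by an entropy argument, that if a constant fraction of a family of nearly straight curves of length $n$ takes part in transversal crossings, then the family has $\Omega(n^9)$ members.
This is as many as it takes to fill a ball of radius $n$.
We then pass from length $n$ down to length $1$, and at each scale we discard the pieces of shadows that come too close to each other.
The crossing bound, used in the Cartan group and in the Heisenberg group, shows that the discarded fractions are summable.

\paragraph*{From positive density to all edges}
The existence of shadows is preserved by the substitutions $b\mapsto ab$ and $a\mapsto ba$, which are automorphisms of $\Gamma$.
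Since our density bound is an absolute constant, arbitrarily long words are present in the spanner with probability bounded away from zero.
The mean ergodic theorem shows that this is impossible if edges are omitted with positive probability.

\subsection{Other related work}

Every $n$-vertex graph has an additive $6$-spanner with $O(n^{4/3})$ edges \cite{BKMP}, and the exponent is optimal for constant error \cite{AB}.
These bounds say nothing about graphs of bounded degree.
For groups of polynomial growth, mean degree close to $2$ can be achieved with an error that is a sublinear power of the distance \cite{Ben}.

Several ingredients of our proof have precedents.
A positive quadratic moment is used to constrain nearly shortest paths in the Engel group in \cite{Ben}, and paths that approximate straight lines in the Cartan group are studied by Bodart and Tashiro \cite{BT}.
Sidiropoulos, Singhal and Sridhar \cite{SSS} force a Euclidean spanner to contain many disjoint paths by choosing well-separated straight rows; there the rows are parallel, and disjointness follows from the triangle inequality.
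Well-spaced Euclidean tubes are studied, with an $\eps$-loss in the exponent, by Guth, Solomon and Wang \cite{GSW}.
Treating transversal and nearly parallel intersections separately is in the spirit of Bourgain and Guth \cite{BG}.

Our crossing bound is related to the Loomis--Whitney inequality in the Heisenberg group \cite{FOP}, and to the absolute continuity of measures that decompose along independent families of curves \cite{DR,DMMPR}.
The idea of absorbing the error caused by a narrow cone of directions goes back to De Philippis and Rindler \cite{DR}, and the growth of entropy under smoothing is used for related Euclidean estimates in \cite{DGPR}.
In the last step we use classical substitutions for Sturmian words \cite{Lot}, and the bounded generation argument of Shalom \cite{Sha}.

\subsection{Preliminaries}\label{sec:prelim}

We write $X\lesssim Y$ for $X=O(Y)$.
Implicit constants are absolute unless stated otherwise.

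\begin{definition}[\textbf{The real Cartan group}]
To a polygonal path that starts at the origin of the $(t,y)$-plane, associate its endpoint $(t,y)$ and its \emph{moments}
\[
m=(m_0,m_1,m_2)=\left(\int y\,dt,\ \int ty\,dt,\ \frac12\int y^2\,dt\right).
\]
Concatenation of paths turns $\R^5$ into a group $\GG$, in which $(t,y,m)(t',y',m')$ equals
\[
\left(t+t',\ y+y',\ m_0+m_0'+yt',\ m_1+m_1'+tm_0'+ytt'+\tfrac12yt'^2,\ m_2+m_2'+ym_0'+\tfrac12y^2t'\right).
\]
The first three coordinates form the Heisenberg group $\HH$.
We call $t$ the \emph{time}.
\end{definition}

These are the free nilpotent Lie groups of rank two and of class three and two.
We use the following standard facts about them (see, e.g.~\cite{LD}).
Every invertible linear map of the plane induces an automorphism.
In particular, the dilation $\dil_\lambda$ scales the coordinates with weights $1,1,2,3,3$.
Lebesgue measure is invariant under left and right translations, and $\dil_\lambda$ multiplies it by $\lambda^Q$, where $Q=10$ for $\GG$ and $Q=4$ for $\HH$.
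Let $|g|$ be the infimum of the lengths of the paths representing $g$.
Then $d(g,h)=|g^{-1}h|$ is a geodesic metric, and $|g|$ is comparable to the maximum of $|\text{coordinate}|^{1/\text{weight}}$.

Let $v_\theta(t)$ be the element represented by the segment from the origin to $(t,\theta t)$.
We identify $\Gamma$ with the subgroup of $\GG$ generated by $a=v_0(1)$ and $b=v_1(1)$.
Its coordinates lie in $\Z[1/6]$.
The elements with $t=y=0$ form a subgroup $N\cong\R^3$, and left multiplication by $\nu\in N$ adds $\nu$ to the moments.

\begin{definition}[\textbf{Cells}]
The projections of the edges of $G$ tile the plane by parallelograms, called \emph{cells}.
We identify a cell with its center $c=(t_c,y_c)\in\Z\times(\Z+\frac12)$, and we put $[c]=(1,t_c,y_c)\in N$.
\end{definition}

A direct computation shows that $g\,(bab^{-1}a^{-1})\,g^{-1}=[c]$ whenever $g$ projects to the leftmost corner of $c$.
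Hence, if two paths in $G$ start at the same vertex and their projections end at the same point, then their endpoints differ by left multiplication by the signed sum of $[c]$ over the cells enclosed by the projections.
Also, $\Gamma\cap N=\{m: m_0,m_1,m_2-m_0/2\in\Z\}$.

\subsection{Organization}
Section \ref{sec:crossing} proves the bound for crossing curves.
Section \ref{sec:separation} uses it to separate well-spaced approximate lines.
Section \ref{sec:density} constructs shadows and proves the density bound.
Theorems \ref{thm:main} and \ref{thm:finite} are proved in Section \ref{sec:rigidity}.

\section{Lower bound for families of crossing curves}\label{sec:crossing}

In this section we prove the following theorem.
Subsection \ref{sec:entropy} compares entropy with a square function, and Subsection \ref{sec:crossproof} bounds this square function for a random crossing.

\begin{theorem}\label{thm:crossing}
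There exists $C_0\geq 1$ such that the following holds for $\XX\in\{\HH,\GG\}$, all integers $n\geq1$, and all $M\geq 2$.
Let $I$ be a nonempty finite set.
For $i\in I$ let $\theta_i\in[-M,M]$, let $T_i\subseteq\{0,\ldots,n-1\}$, and let $\gamma_i:T_i\to\XX$ be such that $\gamma_i(t)$ has time $t$ and
\begin{equation}\label{eq:straight}
d\big(\gamma_i(t'),\ \gamma_i(t)v_{\theta_i}(t'-t)\big)\le M|t'-t|^{2/3}\qquad\text{for all } t,t'\in T_i.
\end{equation}
Call $(i,j,t)$ a \emph{crossing} if $t\in T_i\cap T_j$, $d(\gamma_i(t),\gamma_j(t))\le M$ and $|\theta_i-\theta_j|\geq 1/M$.
Suppose that there is a set of at least $n|I|/M$ crossings, in which each pair $(i,t)$ takes part at most once.
Then $|I|\geq M^{-C_0}n^{Q-1}$.
\end{theorem}

\subsection{Entropy and square functions}\label{sec:entropy}

Here $\XX$ is $\GG$, $\HH$, or $\R$; in the last case $Q=1$.
For a function $\psi$ and a measure $\mu$, put $\psi_k(x)=2^{-kQ}\psi(\dil_{2^{-k}}x)$ and $\mu*\psi(x)=\int\psi(g^{-1}x)\,d\mu(g)$.
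A family of smooth functions is \emph{bounded} if its members are supported in a common compact set and their derivatives of each order are uniformly bounded.

Fix a smooth compactly supported probability density $\zeta$ that is positive on the closed unit ball and satisfies $\zeta(g^{-1})=\zeta(g)$.
Fix integers $0\le k_0<k_1$.
For a finitely supported probability measure $\mu$ and $k\geq k_0$, define
\[
f_k=\mu*\zeta_{k_0}*\cdots*\zeta_k,\qquad h_k(\mu)=-\int f_k\log f_k,\qquad D(\mu)=h_{k_1}(\mu)-h_{k_0}(\mu).
\]
Write $f^g(x)=f(xg^{-1})$, and let $\KL$ denote relative entropy.
Since $f_{k+1}$ is an average of right translates of $f_k$, we have
\begin{equation}\label{eq:increment}
e_k:=h_{k+1}(\mu)-h_k(\mu)=\int \KL(f_k^g\,\|\,f_{k+1})\,\zeta_{k+1}(g)\,dg .
\end{equation}
Replacing $f_{k+1}$ by another probability density can only increase this integral.
We also recall that $\|\sqrt f-\sqrt q\|_2^2\le \KL(f\|q)\le\int (f-q)^2/q$.

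Given a bounded family $\BB$ of functions of integral zero, and a constant $R$, let
\[
A_k\mu(x)=\sup_{\psi\in\BB}|\mu*\psi_k(x)|,\qquad
U_k\mu(x)=2^{-kQ}\mu(\ball(x,R2^k)),\qquad
q_k=\sum_{j\geq0}2^{-j-1}\mu*\zeta_{k+j}.
\]
We always take $R$ large enough in terms of $\BB$.
Then $A_k\mu\lesssim U_k\mu\lesssim q_k$.
Constants may depend on $\BB$ and $R$, but not on $\mu$, $k_0$ or $k_1$.
We read $0/0$ as $0$.

\begin{lemma}\label{lem:upper}
For every $\BB$ we have $\displaystyle\sum_{k_0\le k<k_1}\int\frac{(A_k\mu)^2}{U_k\mu}\lesssim 1+D(\mu)$.
\end{lemma}

\begin{proof}
Let $\omega_j(g)=\|\sqrt{f_j^g}-\sqrt{f_j}\|_2$.
This function is symmetric and subadditive, and $\|\sqrt{f_j^g}-\sqrt{f_j^{h}}\|_2=\omega_j(gh^{-1})$.
By \eqref{eq:increment} and the triangle inequality, the average of $\omega_j(gh^{-1})$ over $|g|,|h|\le 2^{j+1}$ is $O(\sqrt{e_j})$.
Hence so is the average of $\omega_j$ over the ball of radius $2^j$.
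Averaging the inequality $\omega_j(g)\le\omega_j(gh)+\omega_j(h)$ over $|h|\le2^{j-1}$ gives $\omega_j(g)\lesssim\sqrt{e_j}$ for every $|g|\le 2^{j-1}$.
As the metric is geodesic, we get
\begin{equation}\label{eq:modulus}
\omega_j(g)\lesssim(1+2^{-j}|g|)\sqrt{e_j}\qquad\text{for all } g.
\end{equation}

Fix $k$ and $\psi\in\BB$.
Put $\eta^{(k)}=\psi_k$, and $\eta^{(j)}=\psi_k-\zeta_{j+1}*\psi_k$ for $j<k$.
Then
\[
\mu*\psi_k=\mu*\eta^{(k_0-1)}+\sum_{j=k_0}^k f_j*\eta^{(j)}.
\]
Each $\eta^{(j)}$ has integral zero, and is supported in a ball $B$ of radius $O(2^k)$ around the identity.
Since $\zeta$ is symmetric, a second order Taylor expansion gives $|\eta^{(j)}|\lesssim 4^{j-k}2^{-kQ}$.
So the first term is $O(4^{k_0-k}U_k\mu)$.
For the others, we use the vanishing integral and then Cauchy--Schwarz:
\begin{align*}
|f_j*\eta^{(j)}(x)|&\lesssim 4^{j-k}\avg_{g,h\in B}|f_j^g(x)-f_j^h(x)|\\
&\lesssim 4^{j-k}\,U_k\mu(x)^{1/2}\Big(\avg_{g,h\in B}\big(f_j^g(x)^{1/2}-f_j^h(x)^{1/2}\big)^2\Big)^{1/2}.
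\end{align*}
These bounds do not depend on $\psi$.
By \eqref{eq:modulus}, the last factor has $L^2$ norm $O(2^{k-j}\sqrt{e_j})$.
Therefore
\[
\Big(\int (A_k\mu)^2/U_k\mu\Big)^{1/2}\lesssim 4^{k_0-k}+\sum_{j=k_0}^k2^{j-k}\sqrt{e_j}.
\]
Squaring and summing over $k$ proves the lemma, because $\sum_{k_0\le j<k_1}e_j=D(\mu)$.
\end{proof}

\begin{lemma}\label{lem:lower}
There is a choice $\BB=\BB_0$ for which $\displaystyle D(\mu)\lesssim1+\sum_{k_0\le k<k_1}\int\frac{(A_k\mu)^2}{q_k}$.
\end{lemma}

\begin{proof}
By \eqref{eq:increment} and the remarks after it, $e_k\le\sup_g\int(f_k^g-q_k)^2/q_k$, where $g$ ranges over the support of $\zeta_{k+1}$.
We have $f_k^g=\mu*\Psi_k$, where $\Psi$ is an average of two-sided translates of $\zeta$ by elements of size $O(1)$.
All such $\Psi$ form a bounded family.
Let $\BB_0$ consist of $\zeta-\zeta_1$ and of all the functions $\Psi-\zeta$, and put $\alpha_k^2=\int(A_k\mu)^2/q_k$.
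Since
\[
f_k^g-q_k=\mu*(\Psi-\zeta)_k+\sum_{j\geq0}2^{-j-1}\mu*(\zeta-\zeta_1)_{k+j}
\]
and $q_k\geq2^{-j}q_{k+j}$, we obtain $\sqrt{e_k}\lesssim\sum_{j\geq0}2^{-j/2}\alpha_{k+j}$.
Square, sum over $k_0\le k<k_1$, and use $\alpha_k\lesssim1$ for the indices $k\geq k_1$.
\end{proof}

\subsection{The entropy of a random crossing}\label{sec:crossproof}

\begin{proof}[Proof of Theorem \ref{thm:crossing}]
Let $\eps\in(0,1)$ be an absolute constant, to be chosen later.
Divide $[-M,M]$ into intervals of length at most $\eps/M$.
Keep only the crossings whose two slopes lie in the most popular ordered pair of intervals, and let $\theta,\theta'$ be the slopes of one of them.
The map $(t,y)\mapsto(t,(y-\theta t)/(\theta'-\theta))$ induces an $M^{O(1)}$-Lipschitz automorphism of $\XX$ that preserves time.
After applying it, and replacing $M$ by $(M/\eps)^{O(1)}$, we may assume that each of our crossings $(i_0,i_1,t)$ has $|\theta_{i_0}|\le\eps$ and $|\theta_{i_1}-1|\le\eps$.
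The constants below do not depend on $\eps$.

Let $(\mathbf{i}_0,\mathbf{i}_1,T)$ be one of these crossings, chosen uniformly at random.
Let $\mu$ be the law of $X=\gamma_{\mathbf{i}_0}(T)$.
Put $k_0=\lceil6\log_2M\rceil$ and $k_1=\lceil\log_2n\rceil$.
We may assume that $k_1>k_0$, since otherwise the theorem is trivial.
We have $h_{k_1}(\mu)\geq Q\log n-O(1)$ and $h_{k_0}(\mu)\le\log(n|I|)+O(\log M)$.
It therefore suffices to prove that $D(\mu)\lesssim\log M$.

Let $\partial_\theta\psi(x)=\frac{d}{du}\psi(v_\theta(-u)x)|_{u=0}$, so that $\partial_\theta=\partial_0+\theta(\partial_1-\partial_0)$.
Every $\psi\in\BB_0$ can be written as $\partial_0\phi^0+\partial_1\phi^1$, with $\phi^0,\phi^1$ in a fixed bounded family.
Indeed, $\psi$ has integral zero, so it is the divergence of a compactly supported vector field.
Expand this field in a basis of right-invariant vector fields consisting of $\partial_0$, $\partial_1$ and their iterated commutators.
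These are divergence-free, and expanding the commutators gives the claim.

Fix $e\in\{0,1\}$, and write $\phi=\phi^e$, $\mathbf{i}=\mathbf{i}_e$, and $w=(\theta_{\mathbf{i}}-e)/\eps\in[-1,1]$.
Then
\begin{equation}\label{eq:split}
\mu*(\partial_e\phi)_k(x)=\E\big[(\partial_{\theta_{\mathbf{i}}}\phi)_k(X^{-1}x)\big]-\eps\,\E\big[w\,(\partial_1\phi-\partial_0\phi)_k(X^{-1}x)\big].
\end{equation}
Let $F_k(x)$ and $W_k(x)$ be the suprema, over $\psi\in\BB_0$, of the absolute values of the first and the second expectation.
All sums over $k$ below range over $k_0\le k<k_1$.

\emph{The second term.}
Let $Y$ be a random sign whose conditional mean, given the crossing, is $w$.
Let $\mu_\pm$ be the law of $X$ given $Y=\pm1$.
For a suitable bounded family we have $W_k\le\sum_\pm\Pr[Y=\pm1]A_k\mu_\pm$.
By Cauchy--Schwarz and Lemma \ref{lem:upper},
\begin{equation}\label{eq:W}
\sum_k\int\frac{W_k^2}{q_k}\lesssim\sum_\pm\Pr[Y=\pm1]\sum_k\int\frac{(A_k\mu_\pm)^2}{U_k\mu_\pm}\lesssim1+D(\mu).
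\end{equation}
Here we used that conditioning on $Y$ decreases each $h_k$ by an amount between $0$ and $\log2$.

\emph{The first term.}
Let $\sigma=2^k$, and note that $M\sigma^{2/3}\le\sigma^{5/6}$.
Let $t_x$ be the time of $x$.
Say that $i$ is \emph{near} $x$, and write $i\sim x$, if some point $\gamma_i(t_0)$ is within distance $C\sigma$ of $x$.
The constant $C$ is chosen so that the other values of $\mathbf{i}$ contribute nothing to $F_k(x)$.
For $i\sim x$, fix such a $t_0$ and let $c_i(t)=\gamma_i(t_0)v_{\theta_i}(t-t_0)$.
If $\mathbf{i}=i$ and $|T-t_x|\lesssim\sigma$, then \eqref{eq:straight} gives $d(X,c_i(T))\lesssim\sigma^{5/6}$, and hence $d(X,x)\lesssim\sigma$.
Let $p_i$ be the law of $T$ given $\mathbf{i}=i$, regarded as a measure on $\R$.
It follows that
\begin{equation}\label{eq:near}
\sum_{i\sim x}\Pr[\mathbf{i}=i]\,\sigma^{1-Q}\,U_kp_i(t_x)\lesssim q_k(x).
\end{equation}

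The function $g\mapsto(\partial_{\theta_i}\phi)_k(g^{-1}x)$ is $O(\sigma^{-Q-1})$-Lipschitz, and it vanishes unless the time of $g$ is within $O(\sigma)$ of $t_x$.
So replacing $X$ by $c_{\mathbf{i}}(T)$ on the event $\mathbf{i}\sim x$ changes the first expectation in \eqref{eq:split} by $O(\sigma^{-1/6}q_k(x))$.
After this replacement the integrand is a derivative along a line:
\[
(\partial_{\theta_i}\phi)_k(c_i(t)^{-1}x)=-\sigma^{-Q}\Phi'\Big(\frac{t_x-t}{\sigma}\Big),\qquad\text{where }\ \Phi(u)=\phi\big(v_{\theta_i}(u)\,\dil_{1/\sigma}(c_i(t_x)^{-1}x)\big).
\]
The functions $\Phi'$ have integral zero and belong to a fixed bounded family on $\R$.
Thus
\[
F_k(x)\lesssim\sigma^{-1/6}q_k(x)+\sum_{i\sim x}\Pr[\mathbf{i}=i]\,\sigma^{1-Q}A_kp_i(t_x).
\]
By Cauchy--Schwarz and \eqref{eq:near},
\[
\frac{F_k(x)^2}{q_k(x)}\lesssim\sigma^{-1/3}q_k(x)+\sum_{i\sim x}\Pr[\mathbf{i}=i]\,\sigma^{1-Q}\frac{A_kp_i(t_x)^2}{U_kp_i(t_x)}.
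\]
For fixed $i$ and $t$, the points $x$ with $t_x=t$ and $i\sim x$ form a set of diameter $O(\sigma)$, by \eqref{eq:straight}.
Its measure in the remaining coordinates is $O(\sigma^{Q-1})$.
Integrating, and applying Lemma \ref{lem:upper} on $\R$, we obtain
\[
\sum_k\int F_k^2/q_k\lesssim1+\E\, D(p_{\mathbf{i}}).
\]
Now $h_{k_1}(p_i)\le\log n+O(1)$.
Also $\Pr[\mathbf{i}=i,T=t]\le M/(n|I|)$, so the density $p_i*\zeta_{k_0}$ is $O(M/(n|I|\Pr[\mathbf{i}=i]))$.
Since the entropy of $\mathbf{i}$ is at most $\log|I|$, this gives $\E\,h_{k_0}(p_{\mathbf{i}})\geq\log n-O(\log M)$.
Hence
\begin{equation}\label{eq:F}
\sum_k\int F_k^2/q_k\lesssim\log M.
\end{equation}

Lemma \ref{lem:lower}, together with \eqref{eq:split}, \eqref{eq:W} and \eqref{eq:F} for $e=0,1$, yields $D(\mu)\lesssim\log M+\eps^2D(\mu)$.
As $D(\mu)$ is finite, a small enough absolute constant $\eps$ gives $D(\mu)\lesssim\log M$.
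\end{proof}

\section{Separating well-spaced lines}\label{sec:separation}

In this section we show that long approximate lines in $\GG$ that are well spaced stay apart from each other most of the time.

\subsection{The space of lines}

Let $\LL$ be the set of pairs $x=(P,z)$, where $P$ is a real polynomial of degree at most three and $z\in\R$.
The \emph{slope} of $x$ is the constant $P'''$.
We associate with $x$ the curve
\[
\pi_t(x)=\Big(t,\ P''(t),\ P'(t),\ tP'(t)-P(t),\ z+\tfrac12(P'P''-PP''')(t)\Big)\in\GG.
\]
Differentiating shows that this is a lift of the planar line $y=P''(t)$.
That is, $\pi_{t'}(x)=\pi_t(x)v_\theta(t'-t)$, where $\theta$ is the slope.
Every lift arises from a unique $x$.

The expression $\Omega(P_1,P_2)=P_1P_2'''-P_1'P_2''+P_1''P_2'-P_1'''P_2$ does not depend on $t$.
We make $\LL$ into a group by
\[
(P_1,z_1)(P_2,z_2)=\big(P_1+P_2,\ z_1+z_2+\tfrac12\Omega(P_1,P_2)\big).
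\]
If $x_1$ has slope $\theta_1$ and $x_1^{-1}x_2=(P,z)$, then the product formula of $\GG$ gives
\begin{equation}\label{eq:relative}
\pi_t(x_1)^{-1}\pi_t(x_2)=\big(0,\ P'',\ P',\ -P,\ z+\tfrac12(P'P''-PP''')-\theta_1P\big)(t).
\end{equation}
To compare lines over a time interval of length $\tau$ near $t$, we use
\[
|P|_{t,\tau}=\max_{0\le j\le3}\tau^{j-3/2}|P^{(j)}(t)|,\qquad\|(P,z)\|_{t,\tau}=\max\{|P|_{t,\tau},|z|^{1/2}\},\qquad d_{t,\tau}(x_1,x_2)=\|x_1^{-1}x_2\|_{t,\tau}.
\]
Since $|\Omega(P_1,P_2)|\le4|P_1|_{t,\tau}|P_2|_{t,\tau}$, each $d_{t,\tau}$ is a left-invariant metric.
Its balls of radius $R$ have Haar measure $R^6$, under a normalization that does not depend on $t$ or $\tau$.
Moreover,
\[
d_{t',\tau}\le3d_{t,\tau}\ \text{ if }|t-t'|\le\tau,\qquad\text{and}\qquad d_{t,\sigma\tau}\le\sigma^{3/2}d_{t,\tau}\ \text{ if }\sigma\geq1.
\]
For $J=[t,t+\tau)$ we also write $|P|_J$, $\|x\|_J$ and $d_J$.
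Shifts of time are automorphisms of $\LL$.
So is the rescaling
\begin{equation}\label{eq:rescale}
(P,z)\mapsto\big(r^{-1}\tau^{-3/2}P(\tau\,\cdot),\ r^{-2}z\big).
\end{equation}
The $d_{t/\tau,\sigma}$-distance after this rescaling is $1/r$ times the $d_{t,\sigma\tau}$-distance before it.

A \emph{track} is a map $x:T\to\LL$ of constant slope, where $T$ is a nonempty set of integers.
We think of it as an approximate line that follows the line $x(t)$ around time $t$.

\begin{theorem}\label{thm:separation}
There exists $\eps_0\in(0,\frac12)$ such that the following holds for all $s\in(0,\eps_0]$, all $R_0\geq1$, and all powers of two $n\geq n_0(s,R_0)$.
Let $\delta=1/300$ and
\[
r(\tau)=\max\{\eps_0\tau^{-\delta},\ s^2(\tau/n)^\delta\}.
\]
Let $x_i:T_i\to\LL$, $i\in I$, be finitely many tracks with $T_i\subseteq\{0,\ldots,n-1\}$, such that:
\begin{description}
\item[(H1)] If $t,t'\in T_i$ and $\max\{1,|t-t'|\}\le\tau\le n$, then $d_{t,\tau}(x_i(t),x_i(t'))\le r(\tau)^{30}$.
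\item[(H2)] If $i\neq j$ and $x_i(t)^{-1}x_j(t')=(P,z)$, then $|P|_{0,n}\geq s$ or $|z|\geq1$.
\item[(H3)] For $R\geq R_0$, every $d_{0,n}$-ball of radius $R$ meets at most $R^6$ tracks.
\end{description}
Then one can delete at most $n|I|/10$ pairs $(i,t)$, so that $d_{t,1}(x_i(t),x_j(t))\geq\eps_0$ whenever $i\neq j$ and both $(i,t)$ and $(j,t)$ remain.
\end{theorem}

\subsection{The deletion procedure}

We take $\eps_0$ to be a sufficiently small absolute constant; implicit constants do not depend on it.
We have $r(\tau)\le r(1)=\eps_0$, and $r(n)=s^2$ for large $n$.
For each dyadic interval $J\subseteq[0,n)$ of length at least $1$ that meets $T_i$, fix a representative $x_{i,J}=x_i(t)$ with $t\in J\cap T_i$.

We process the dyadic intervals from the longest to the shortest.
A track $i$ is \emph{present} in $J$ if $T_i$ meets $J$ and $i$ has not been deleted from a longer dyadic interval containing $J$.
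Two present tracks \emph{collide} in $J$ if $d_J(x_{i,J},x_{j,J})<r(|J|)$.
We pick a maximal matching of colliding pairs, and delete the matched tracks from $J$.
The other present tracks are the \emph{survivors} of $J$.
By maximality, their representatives are $r(|J|)$-separated in $d_J$.
By (H2), all tracks survive in $[0,n)$.
It remains to bound the number of matched pairs.

\paragraph*{Normalization}
Fix a length $\tau<n$ at which some collision occurs, and put $r=r(\tau)$ and $n'=n/\tau$.
Apply \eqref{eq:rescale}, and use the rescaled units until the end of Lemma \ref{lem:type3}.
The intervals under consideration are now $J=[t,t+1)$, and a matched pair has $x_{i,J}^{-1}x_{j,J}=(P,z)$ with $\|(P,z)\|_J<1$.
For $1\le\sigma\le n'$ put $r_\sigma=r(\sigma\tau)$ and $\lambda_\sigma=r_\sigma/r\in[\sigma^{-\delta},\sigma^\delta]$.
The survivors of a dyadic interval of length $\sigma$ are $\lambda_\sigma$-separated.
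If $J,J'$ and $t$ lie in a common interval of length $\sigma$, then (H1) gives
\begin{equation}\label{eq:wiggle}
d_{t,\sigma}(x_{i,J},x_{i,J'})\le3r_\sigma^{29}\lambda_\sigma\le3r^{29}\sigma^{1/10}.
\end{equation}

We claim that $n'\geq r^{-1/4}$, and that
\begin{equation}\label{eq:count}
\text{a $d_{0,n'}$-ball of radius $8n'^{3/2}$ contains $O(r^3n'^9)$ of the points $x_{i,[0,n')}$.}
\end{equation}
Suppose first that $r\le s^2$.
By (H2), points of distinct tracks are at $d_{0,n'}$-distance at least $s/r\geq r^{-1/2}$.
Since a collision exists, $3n'^{3/2}\geq r^{-1/2}$.
This gives the first claim, and the second follows by comparing volumes.
If $r>s^2$, then $\tau$ is bounded in terms of $s$.
For large $n$ we then have $n'\geq r^{-1/4}$ and $rn'^{3/2}\geq R_0$, and \eqref{eq:count} follows from (H3).

\paragraph*{Types of collisions}
Let $\kappa=1/(10C_0)$, and let $\rho$ be the power of two in $[r^{-\kappa},2r^{-\kappa})$.
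Then $\rho\le n'$, and $\rho$ is large when $\eps_0$ is small.
A matched pair in $[t,t+1)$, with difference $(P,z)$, has
\begin{itemize}
\item type 1, if $|P'''|\geq\rho^{-3}$;
\item type 2, if $|P'''|<\rho^{-3}$ and $|P''(t)|\geq\rho^{-\kappa}$;
\item type 3, if $|P'''|<\rho^{-3}$ and $|P''(t)|<\rho^{-\kappa}$.
\end{itemize}
Let $\beta_1n'|I|$, $\beta_2n'|I|$ and $\beta_3n'|I|$ be the numbers of matched pairs of the three types, summed over all unit intervals.

\subsection{Analysis}

\begin{lemma}\label{lem:localize}
Let $W\subset\LL$ be a compact symmetric neighborhood of the identity with $\vol(W^2)\le64\vol(W)$.
Consider a finite nonempty multigraph whose vertices are points $x_i\in\LL$, with at least $\lambda>0$ edges per vertex, such that $x_i^{-1}x_j\in W$ for every edge $ij$.
Then, for some $g\in\LL$, the vertices in $gW^2$ induce a nonempty multigraph with at least $\lambda/64$ edges per vertex.
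\end{lemma}

\begin{proof}
Integrate over $g$.
A vertex lies in $gW^2$ for a set of $g$ of measure $\vol(W^2)$.
Both ends of an edge $ij$ lie in $gW^2$ for all $g\in x_iW$.
\end{proof}

\begin{lemma}\label{lem:type1}
$\beta_1\lesssim r^{3/C_0}$.
\end{lemma}

\begin{proof}
Assume that $\beta_1>0$.
By \eqref{eq:wiggle}, the representatives in $[0,n')$ of a matched pair are at distance at most $4n'^{3/2}$.
Apply Lemma \ref{lem:localize} to the pairs of type 1, with $W$ the $d_{0,n'}$-ball of this radius.
We obtain a set $I'$ of tracks that spans at least $\beta_1n'|I'|/64$ such pairs.
By \eqref{eq:count}, $|I'|\lesssim r^3n'^9$.
After a left translation by $g^{-1}$, the tracks in $I'$ have slopes $|\theta_i|\le8$.

Put $\gamma_i(t)=\pi_t(x_{i,[t,t+1)})$ whenever $i$ is present in $[t,t+1)$.
Let $t\neq t'$ be two such times, and let $\sigma=|t-t'|+1$.
By \eqref{eq:wiggle}, the two representatives differ by $(P,z)$ with $P'''=0$, $|z|\lesssim\sigma^{0.2}$, and
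\[
|P''(t')|\lesssim\sigma^{-0.4},\qquad|P'(t')|\lesssim\sigma^{0.6},\qquad|P(t')|\lesssim\sigma^{1.6}.
\]
By \eqref{eq:relative}, their images under $\pi_{t'}$ are at distance $O(\sigma^{2/3})$.
This is \eqref{eq:straight}.
Again by \eqref{eq:relative}, a matched pair satisfies $d(\gamma_i(t),\gamma_j(t))\lesssim1$.
So Theorem \ref{thm:crossing} applies in $\GG$ with $M=O(\rho^3+1/\beta_1)$.
It gives $M^{-C_0}\lesssim r^3$.
Since $\rho^3\lesssim r^{-0.3/C_0}$ and $r$ is small, we get $1/\beta_1\gtrsim r^{-3/C_0}$.
\end{proof}

\begin{lemma}\label{lem:type2}
$\beta_2\lesssim\rho^{-0.4/C_0}$.
\end{lemma}

\begin{proof}
Assume that $\beta_2>0$.
Some dyadic interval $K$ of length $\rho$ contains at least $\beta_2\rho|I|$ pairs of type 2.
Shift time so that $K=[0,\rho)$.
All tracks in these pairs are survivors of $K$.
By \eqref{eq:wiggle}, and since slopes are constant, each pair has $x_{i,K}^{-1}x_{j,K}$ in
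\[
W=\{(P,z):\|(P,z)\|_K\le4\rho^{1/2},\ |P'''|\le\rho^{-3}\}.
\]
The set $W^2$ obeys the same bounds multiplied by $2$, so Lemma \ref{lem:localize} applies.
After a left translation, we obtain a set $I'$ of survivors of $K$, spanning at least $\beta_2\rho|I'|/64$ of these pairs, with $x_{i,K}=(P_i,z_i)\in W^2$.
The open $d_K$-balls of radius $\rho^{-\delta}/2$ around these points are disjoint.
They lie in the set where $\|(P,z)\|_K\le9\rho^{1/2}$ and $\rho^{3/2}|P'''|\le3$, which has volume $O(\rho^{5/2})$.
Hence $|I'|\lesssim\rho^{5/2+6\delta}\le\rho^{2.6}$.

For $t=0,\ldots,\rho-1$ put $\gamma_i(t)=(t,P_i'(t),P_i(t))\in\HH$, and let $\theta_i=P_i''(0)\in[-8,8]$.
Since $|P_i'''|\le2\rho^{-3}$, Taylor's formula shows that the left side of \eqref{eq:straight} is $O(1)$.
Consider one of our pairs, at time $t$ and with difference $(P,z)$.
By \eqref{eq:wiggle}, the polynomial $P_j-P_i-P$ and all its derivatives are $O(r^{29}\rho^{1.6})=O(1/\rho)$ on $K$.
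Thus $d(\gamma_i(t),\gamma_j(t))\lesssim1$ and $|\theta_i-\theta_j|\geq\rho^{-\kappa}-O(1/\rho)$.
So Theorem \ref{thm:crossing} applies in $\HH$ with $M=O(\rho^\kappa+1/\beta_2)$.
It gives $M^{-C_0}\rho^3\lesssim\rho^{2.6}$.
Since $\kappa=0.1/C_0$ and $\rho$ is large, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:type3}
$\beta_3\lesssim\rho^{-\kappa/4}+r^6$.
\end{lemma}

\begin{proof}
Let $i,j$ be a pair of type 3 in $[t,t+1)$, with difference $(P,z)$.
Let $K_\sigma$ be the dyadic interval of length $\sigma$ that contains $t$, and let $\sigma_0$ be the power of two in $[\rho^\kappa,2\rho^\kappa)$.
The definition of type 3 gives $|P|_{K_{\sigma_0}}\lesssim\sigma_0^{-1/2}$, which is less than $\lambda_{\sigma_0}/2$.
On the other hand $|z|<1$, so (H2) gives $|P|_{K_{n'}}\geq s/r>\lambda_{n'}/2$.
Let $\sigma>\sigma_0$ be the least power of two with $|P|_{K_\sigma}>\lambda_\sigma/2$, and put $K=K_\sigma$.

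Both tracks are survivors of $K_{\sigma/2}$.
By \eqref{eq:wiggle},
\[
\lambda_{\sigma/2}\le\max\{\lambda_{\sigma/2}/2,\,1\}+6\eps_0^{29}\lambda_{\sigma/2}.
\]
Hence $\lambda_{\sigma/2}\le2$.
It follows that $\lambda_\sigma$, $\|(P,z)\|_K$ and $d_K(x_{i,K},x_{j,K})$ are all $O(1)$.
Since the survivors of $K$ are $\lambda_\sigma$-separated, there are $O(\lambda_\sigma^{-6})$ choices of $j$ for given $i$ and $K$.

We next count the choices of $t$ for given $i$, $j$ and $K$.
Let $P_K$ be the polynomial part of $x_{i,K}^{-1}x_{j,K}$.
By \eqref{eq:wiggle} we have $|P_K-P|_K\le6r_\sigma^{29}\lambda_\sigma$.
Thus $|P_K|_K\geq\lambda_\sigma/4$, and so $\sup_K|P_K|\gtrsim\lambda_\sigma\sigma^{3/2}$.
As $|P(t)|<1$, we also have
\[
|P_K(t)|\lesssim1+r_\sigma^{29}\lambda_\sigma\sigma^{3/2}\lesssim\big(\sigma^{\delta-3/2}+r_\sigma^{29}\big)\sup_K|P_K|.
\]
A nonzero polynomial of degree at most three is at most $\eta$ times its supremum over $K$, in absolute value, on $O(1)$ subintervals of $K$ of total length $O(\eta^{1/3}\sigma)$.
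So there are $O((\sigma^{\delta/3-1/2}+r_\sigma^9)\sigma)$ choices of $t$.

There are $n'|I|/\sigma$ choices of $(i,K)$.
Summing over the powers of two $\sigma\in(\sigma_0,n']$, we obtain
\[
\beta_3\lesssim\sum_\sigma\lambda_\sigma^{-6}\big(\sigma^{\delta/3-1/2}+r_\sigma^9\big)\le\sum_\sigma\big(\sigma^{-1/4}+r^6r_\sigma^3\big)\lesssim\sigma_0^{-1/4}+r^6.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:separation}]
By Lemmas \ref{lem:type1}, \ref{lem:type2} and \ref{lem:type3}, there is an absolute $c>0$ such that the intervals of length $\tau$ cause the deletion of $O(r(\tau)^cn|I|)$ pairs $(i,t)$.
The sum of $r(\tau)^c$ over the powers of two $\tau\le n$ is bounded by two geometric series, and is $O(\eps_0^c)$.
So for small $\eps_0$ at most $n|I|/10$ pairs are deleted.
The survivors of each unit interval are separated by $r(1)=\eps_0$.
\end{proof}

\section{Lower bound on the density of spanners}\label{sec:density}

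In this section we isolate the only property of additive spanners that we need, and show that it forces positive density.

A line $\ell(t)=\theta t+\varphi$ is \emph{generic} if $\theta\in(0,1)$ is irrational and $\ell$ passes through no center of a cell.
A \emph{ray along $\ell$} is a path $(g_t)_{t\geq t_0}$ in $G$, such that $g_t$ has time $t$ and its $y$-coordinate is the integer nearest to $\ell(t)$.
The \emph{weight} of a cell $c$ is $|y_c-\ell(t_c)|$.
It equals $|S_\ell([c])|$, where
\[
S_\ell(m)=m_2-\theta m_1-\varphi m_0.
\]

\begin{definition}[\textbf{Shadow}]
Let $H$ be a spanning subgraph of $G$.
A \emph{shadow} of the ray $(g_t)_{t\geq t_0}$ in $H$, with parameter $D$, is a countable family of signed cells of finite total weight, with repetitions allowed, such that:
\begin{enumerate}
\item All its cells have time at least $t_0-D$, and at most $D$ of them have any given time.
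\item If $t\geq t_0$ differs by more than $D$ from the times of all its cells, then $\{\nu_tg_t,\nu_tg_{t+1}\}$ is an edge of $H$. Here $\nu_t\in N$ is the signed sum of $[c]$ over its cells with $t_c\le t$.
\end{enumerate}
We say that $H$ is \emph{rich} if every ray along every generic line has a shadow in $H$.
\end{definition}

Left translations map rays to rays and shadows to shadows.

\begin{theorem}\label{thm:density}
There exists an absolute constant $c_0>0$ such that every invariant random spanning subgraph $H$ of $G$ that is almost surely rich contains at least one of the edges $\{1,a\}$, $\{1,b\}$ with probability at least $c_0$.
\end{theorem}

\subsection{Spanners contain shadows}

Along an edge from time $t$ to time $t+1$, the function $u=y-\ell$ is linear, and the increment $\Delta y$ is $0$ or $1$.
Hence
\begin{equation}\label{eq:edge}
\int u^2\,dt=\frac{u_t^2+u_{t+1}^2}{2}-\frac{(\Delta y-\theta)^2}{6}=\frac{u_t^2+u_{t+1}^2}{2}-\frac{\theta^2+(1-2\theta)\Delta y}{6}.
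\end{equation}

\begin{lemma}\label{lem:rich}
Every additive spanner of $G$ is rich.
\end{lemma}

\begin{proof}
Let $H$ be an additive $L$-spanner, and let $(g_t)$ be a ray along a generic line $\ell$.
We may assume that it starts at $g_0=1$.
In this proof constants depend on $L$ and $\ell$.

Take a path in $H$ from $g_0$ to $g_n$ of length at most $n+L$.
For $0\le t<n$ let $p_t$ be its first vertex of time $t$, and let $p_n=g_n$ be its last vertex.
These vertices cut the path into $n$ pieces of length at most $L+1$.
All but at most $L$ pieces are single edges, and we call the others \emph{irregular}.

Let $u_t$ and $\bar u_t$ be the values of $y-\ell$ at $p_t$ and at $g_t$.
On an irregular piece we have $\int dt=1$ and $u^2=u_t^2+O(1+|u_t|)$, so the two ends of \eqref{eq:edge} agree up to an error $O(1+|u_t|)$.
The integral of $(y-\ell)^2\,dt$ over the whole path is $2S_\ell(m)+\int_0^n\ell^2$, where $m$ is the vector of moments of $g_n$.
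It is therefore the same as for the ray.
The last terms in \eqref{eq:edge} also have the same sum for both paths.
Thus
\[
\sum_{t=0}^n(u_t^2-\bar u_t^2)\lesssim1+\max_t|u_t|.
\]
Every term on the left is nonnegative, and $|\bar u_t|\le1/2$.
It follows that $\max_t|u_t|=O(1)$, and then that the sum is $O(1)$.
Moreover, $u_t^2-\bar u_t^2$ is twice the total weight of the cells of time $t$ that lie between the projections of $p_t$ and $g_t$.

Call $t$ a \emph{meeting time} if $u_t=\bar u_t$.
Two cells with consecutive times have total weight at least $\min\{\theta,1-\theta\}$.
So consecutive meeting times differ by $O(1)$.
Call the part of the path between consecutive meeting times an \emph{excursion}, unless it is a single edge.
The projections of an excursion and of the ray enclose $O(1)$ signed cells, all within distance $O(1)$ of the excursion.
If the excursion has no irregular piece, these are the cells counted above, and there is at least one of them.
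For each of the at most $L$ other excursions, we add to the enclosed cells one nearby cell with both signs.

Together these cells have weight $O(1)$.
At a meeting time $t$ we have $p_t=\nu g_t$, where $\nu$ is the signed sum over the earlier excursions.
So this family satisfies the definition of a shadow for all $t<n$, with $D=O(1)$.
The bounds do not depend on $n$, and there are finitely many possibilities for the cells of each time.
A diagonal subsequence as $n\to\infty$ yields a shadow.
\end{proof}

\subsection{From shadows to tracks}

Let $H$ be as in Theorem \ref{thm:density}.

\paragraph*{Diophantine slopes}
Let $\langle x\rangle$ be the distance from $x$ to $\Z$, and let $Z(\theta)=\sum_{k\geq1}k^{-3/2}/\langle k\theta\rangle$.
We have $\int_0^1Z^{3/4}\le\sum_kk^{-9/8}\int_0^1\langle k\theta\rangle^{-3/4}d\theta<\infty$.
So there is an absolute $C_1$ such that $Z(\theta)\le C_1$ on a subset of $(0,1)$ of measure at least $0.9$.
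Call these slopes \emph{Diophantine}.

Let $\ell$ have a Diophantine slope, and consider $\tau$ consecutive integers $t$.
By the Erd\H{o}s--Tur\'an inequality \cite{KN}, the number of $t$ for which $\ell(t)\bmod1$ lies in a given arc differs from $\tau$ times its length by
\[
O\Big(\tau^{1/3}+\sum_{k\le\tau^{2/3}}\frac{1}{k\langle k\theta\rangle}\Big)=O(\tau^{1/3}).
\]
Let $u_t$ be the values of $y-\ell$ on a ray along $\ell$.
Then, over these $\tau$ times,
\begin{equation}\label{eq:discrepancy}
\sum u_t=O(\tau^{1/3}),\qquad\sum\big(u_t^2-\tfrac1{12}\big)=O(1).
\end{equation}
The first bound follows from the bound for arcs.
The second holds because $u_t^2=\langle\ell(t)\rangle^2$, and $\langle x\rangle^2$ has mean $1/12$ and Fourier coefficients $O(k^{-2})$.
Also, for $\xi>0$, only $O(\xi\tau+\tau^{1/3})$ distinct cells with these times have weight less than $\xi$.
Suppose that the cells with these times in a shadow of parameter $D\geq1$ have total weight at most $w$.
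Taking $\xi=\sqrt{w/\tau}$ shows that their number is
\begin{equation}\label{eq:cells}
O\big(D(\sqrt{w\tau}+\tau^{1/3})\big).
\end{equation}

\paragraph*{Choice of parameters}
Let $\Lambda$ be a large absolute constant; implicit constants do not depend on it.
Pick $(\theta,\varphi)$ uniformly in $(0,1)\times(-\frac12,\frac12)$, independently of $H$, and consider the ray along $\ell$ from the identity.
Choose $D\geq1$ such that, with probability at least $0.9$, this ray has a shadow with parameter $D$ and total weight at most $D$.
Put
\[
s=\min\{\eps_0,1/D\},\qquad\eta=(s^{60}/D)^2,\qquad R_0=\Lambda/s.
\]
Let $n$ be a power of two that is large in terms of all these.
A ray that starts at time $0$ is \emph{good} if its line is generic, its slope is Diophantine, and it has a shadow as above in which the cells of time at least $n^{1/3}$ have total weight at most $\eta$.
(By compactness, these are Borel conditions on $(H,\ell)$.)
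For large $n$, our random ray is good with probability at least $1/2$.
By \eqref{eq:cells}, such a shadow has $O(\sqrt n)$ cells of time at most $3n$.
So for $t\le2n$ the first two coordinates of $\nu_t$ are $O(n^{1/2})$ and $O(n^{3/2})$, and $|S_\ell(\nu_t)|\le D$.

\paragraph*{Construction of the family}
Let $(\theta,\varphi)$ range over the points in $(0,1)\times(-\frac12,n-\frac12)$ of a uniformly random translate of the grid
\[
\Lambda sn^{-3/2}\Z\times\Lambda^2n^{-1/2}\Z.
\]
For each resulting line $\ell$, fix a ray $(g_t^\ell)_{t\geq0}$ along $\ell$ whose first vertex has moments in $[0,1]^3$.
Let $Y$ be large in terms of $n$, and let $\nu$ range over the points in $[0,Y]^3$ of the lattice
\[
2\lceil\Lambda n^{1/2}\rceil\Z\times\lceil\Lambda n^{3/2}\rceil\Z\times\lceil\Lambda^2/s\rceil\Z\ \subseteq\ \Gamma\cap N.
\]
Let $I$ be the set of pairs $(\ell,\nu)$ for which the ray $(\nu g^\ell_t)$ is good.
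By the invariance of $H$,
\begin{equation}\label{eq:size}
\E|I|\gtrsim\frac{n^3}{\Lambda^3s}\cdot\frac{sY^3}{\Lambda^4n^2}=\frac{nY^3}{\Lambda^7}.
\end{equation}

For $i=(\ell,\nu)\in I$, fix a shadow that witnesses goodness, and put $p_i(t)=\nu_t\nu g_t^\ell$.
Let $T_i$ be the set of integers $t\in[n,2n)$ such that no cell of the shadow has time within $n^{1/4}$ of $t$, and such that, for all $\tau\geq1$, its cells with time in $[t-\tau,t+\tau]\cap[n,2n)$ have total weight at most $100\eta\tau/n$.
The first condition excludes $O(n^{3/4})$ times.
The second excludes at most $n/10$, by the Vitali covering lemma.
So $|T_i|\geq n/2$.
For $t\in T_i$, the graph $H$ joins $p_i(t)$ to $p_i(t)a$ or to $p_i(t)b$.

\paragraph*{Construction of the tracks}
A ray drifts away from the lifts of its line, because rounding increases $\int(y-\ell)^2\,dt$.
We correct for this as follows.
With $u_t$ as in \eqref{eq:discrepancy}, define $\chi_\ell(0)=0$ and
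\[
\chi_\ell(t+1)-\chi_\ell(t)=\tfrac14\big(u_t^2+u_{t+1}^2-\tfrac16\big)+\tfrac{\theta}{12}(u_{t+1}-u_t).
\]
Then $\chi_\ell=O(1)$.
The \emph{corrected moments} of a vertex $(t,y,m)$ are
\[
m+\Big(0,\ \frac y{12},\ \frac y{12}-\frac t{24}-\chi_\ell(t)\Big).
\]
Note that only the bounded term depends on $\ell$.
For $t\in T_i$, let $x_i(t)=(P,z)$ be the unique element of $\LL$ with $P''=\ell$, such that the moments of $\pi_t(x_i(t))$ are the corrected moments of $p_i(t)$.

\begin{lemma}\label{lem:tracks}
After shifting time by $n$ and applying $(P,z)\mapsto(P/\Lambda,z/\Lambda^2)$, the tracks $x_i$ satisfy (H1), (H2) and (H3).
\end{lemma}

\begin{proof}
We work before the shift and the scaling.
The moments at time $t$ of a lift of $\ell$ are $(\int_0^t\ell,\ \int_0^t\xi\ell(\xi)\,d\xi,\ \frac12\int_0^t\ell^2)$ plus a constant vector, which we call its \emph{offset}.
By \eqref{eq:relative}, if the offsets of two lifts of $\ell$ differ by $\Delta=(\Delta_0,\Delta_1,\Delta_2)$, then their difference in $\LL$ is
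\begin{equation}\label{eq:offset}
P(t)=t\Delta_0-\Delta_1,\qquad z=S_\ell(\Delta).
\end{equation}
The offset of $x_i(t)$ is $\nu+\nu_t+o_\ell(t)$, where $o_\ell(t)$ is the offset obtained from the corrected moments of $g^\ell_t$.

The increment of $S_\ell(o_\ell)$ over one edge is
\[
\tfrac12\int u^2\,dt+\tfrac{1-\theta}{12}\Delta y-\tfrac1{24}-\big(\chi_\ell(t+1)-\chi_\ell(t)\big),
\]
which is zero by \eqref{eq:edge}.
Let $\Delta=o_\ell(t')-o_\ell(t)$, where $\max\{1,|t-t'|\}\le\tau$.
Then $\Delta_0=\int_t^{t'}u$ and $t\Delta_0-\Delta_1=\int_t^{t'}(t-\xi)u(\xi)\,d\xi+O(\tau)$.
By \eqref{eq:discrepancy} and integration by parts,
\begin{equation}\label{eq:rounding}
\Delta_0=O(\tau^{1/3}),\qquad t\Delta_0-\Delta_1=O(\tau^{4/3}),\qquad S_\ell(\Delta)=0.
\end{equation}

(H1). Let $t,t'\in T_i$, and let $\tau$ be as in (H1).
Suppose that the shadow has $k$ cells with time between $t$ and $t'$, of total weight $w$.
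By \eqref{eq:offset} and \eqref{eq:rounding},
\[
d_{t,\tau}(x_i(t),x_i(t'))\lesssim\tau^{-1/6}+k\tau^{-1/2}+\sqrt w.
\]
We have $w\le100\eta\tau/n$, and $k=0$ unless $\tau>n^{1/4}$.
So, by \eqref{eq:cells}, for large $n$ the right side is $O(\tau^{-1/10}+s^{60}(\tau/n)^{1/2})$.
This is at most $\Lambda r(\tau)^{30}$ if $\Lambda$ is large in terms of $\eps_0$.

(H2). The relevant metric is $d_{n,n}$.
If two tracks have different lines $\ell$, then $P'''$ or $P''$ shows that $|P|_{n,n}\geq\Lambda s$.
Consider two tracks $(\ell,\nu)$ and $(\ell,\nu')$.
By \eqref{eq:rounding} and the bounds on $\nu_t$, the offsets of any two of their points differ by $\nu'-\nu+\Delta$, where
\begin{equation}\label{eq:error}
\Delta_0=O(n^{1/2}),\qquad\Delta_1=O(n^{3/2}),\qquad|S_\ell(\Delta)|\le2D\le2/s.
\end{equation}
If $\nu$ and $\nu'$ differ in the first coordinate, then $n^{-1/2}|P'|\geq\Lambda-O(1)\geq\Lambda s$.
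If they first differ in the second, then $n^{-3/2}|P(n)|\geq\Lambda-O(1)\geq\Lambda s$.
Otherwise $|z|\geq(\Lambda^2-2)/s\geq\Lambda^2$.

(H3). Consider the tracks that meet a $d_{n,n}$-ball of radius $\Lambda R$, where $R\geq R_0$.
There are $O(R/s)$ choices of $\theta$, and then $O(R/\Lambda)$ choices of $\varphi$.
By \eqref{eq:offset} and \eqref{eq:error}, the three coordinates of $\nu$ can then be chosen successively in $O(R)$, $O(R)$ and $O(sR^2)$ ways.
The total is $O(R^6/\Lambda)\le R^6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
By Lemma \ref{lem:tracks} and Theorem \ref{thm:separation}, there are at least $0.4\,n|I|$ pairs $(i,t)$ with $t\in T_i$, such that any two with the same $t$ satisfy $d_{t,1}(x_i(t),x_j(t))\geq\eps_0\Lambda$.
We claim that their vertices $p_i(t)$ are distinct.
Suppose that $p_i(t)=p_j(t)$ with $i\neq j$, and let $x_i(t)^{-1}x_j(t)=(P,z)$.
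The first two corrected moments agree, so $P(t)=P'(t)=0$.
The third ones differ by $O(1)$, so \eqref{eq:relative} gives $z=O(1)$.
Also $|P''(t)|\le1$ and $|P'''|\le1$.
Thus $d_{t,1}(x_i(t),x_j(t))=O(1)$, which is a contradiction for large $\Lambda$.

These vertices have $n\le t<2n$ and $0\le y\le3n$, and their moments are within a distance of $[0,Y]^3$ that does not depend on $Y$.
For large $Y$ they therefore lie in a deterministic set of $O(n^2Y^3)$ vertices.
Each of them is a vertex $g$ that $H$ joins to $ga$ or to $gb$.
By invariance and \eqref{eq:size}, the identity has this property with probability $\Omega(\Lambda^{-7})$.
The constant $\Lambda$ does not depend on $H$.
\end{proof}

\section{Rigidity of the Cartan graph}\label{sec:rigidity}

In this section we amplify Theorem \ref{thm:density} by changing the generators, and we deduce the main results.

\subsection{Long words}

A \emph{standard pair} is a pair of positive words obtained from $(a,b)$ by repeatedly applying the moves $(w,w')\mapsto(w,ww')$ and $(w,w')\mapsto(w'w,w')$.
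For a standard pair $(w,w')$, the assignment $a\mapsto w$, $b\mapsto w'$ defines an automorphism $\alpha$ of $\Gamma$.
Given a spanning subgraph $H$, let $H^\alpha$ contain the edge $\{g,ga\}$, respectively $\{g,gb\}$, if $H$ contains the path from $\alpha(g)$ labeled by $w$, respectively by $w'$.

\begin{lemma}\label{lem:substitution}
If $H$ is rich, then $H^\alpha$ is rich.
\end{lemma}

\begin{proof}
We first describe rays without coordinates.
Replace $y-\ell$ by any positive multiple $u$.
Then $u$ is an affine function on the plane that decreases by some $p>0$ along $a$ and increases by some $q>0$ along $b$.
Genericity means that $p/q$ is irrational and that $u$ vanishes at no center of a cell.
From its starting point on, the ray visits the lattice points of the strip $|u|<(p+q)/2$.
Its next step is $a$ if $u>(p-q)/2$, and is $b$ otherwise.
Up to a constant factor, the weight of a cell $c$ is $|u(c)|$.
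This description is symmetric under exchanging $a$ with $b$ and $u$ with $-u$.
By this symmetry and induction, it suffices to treat the pair $(a,ab)$.

Let $(g_t)$ be a ray with data $u,p,q$.
The automorphism $\alpha$ acts linearly on the plane.
Define $\tilde u$ by $\tilde u\circ\alpha=u+p/2$.
It decreases by $p$ along $a$ and increases by $p+q$ along $b$, so its strip is $|\tilde u|<p+q/2$.
The strip of $u$ is mapped by $\alpha$ onto $-q/2<\tilde u<p+q/2$.
This is exactly the part of the strip of $\tilde u$ where the next step is $a$.
The step after that one is $b$ precisely when $\tilde u-p<-q/2$, which corresponds to $u<(p-q)/2$.
Hence substituting $ab$ for $b$ turns $(g_t)$ into a ray for $\tilde u$, which passes through all the vertices $\alpha(g_t)$.

Next, $\alpha(bab^{-1}a^{-1})=a(bab^{-1}a^{-1})a^{-1}$.
So if the cell $c$ has leftmost corner $x$, then $\alpha([c])=[\tilde c]$, where $\tilde c$ has leftmost corner $\alpha(x)+(1,0)$.
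The map $c\mapsto\tilde c$ is a bijection, and
\[
\tilde u(\tilde c)=\Big(u(x)+\frac p2\Big)-p+\frac q2=u(x)+\frac{q-p}2=u(c).
\]
In particular, $\tilde u$ is generic.

Take a shadow in $H$ of the ray for $\tilde u$, and replace each of its cells $\tilde c$ by $c$.
The total weight remains finite.
All the cells are within bounded distance of the ray, and each step of $(g_t)$ corresponds to one or two steps of the other ray.
So if $t$ is far enough from the times of all the cells $c$, then the steps from $\alpha(g_t)$ to $\alpha(g_{t+1})$ are far from all the cells $\tilde c$, and $c$ precedes $g_t$ in time if and only if $\tilde c$ precedes $\alpha(g_t)$.
These steps, translated by $\alpha(\nu_t)$, then lie in $H$.
Thus the cells $c$ form a shadow of $(g_t)$ in $H^\alpha$, with a larger parameter.
\end{proof}

\begin{lemma}\label{lem:words}
Let $H$ be as in Theorem \ref{thm:main}, and let $w$ be a member of a standard pair.
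Then $H$ contains the path from the identity labeled by $w$ with probability at least $c_0$.
\end{lemma}

\begin{proof}
One further move gives a standard pair in which both words begin with $w$.
Let $\alpha$ be its automorphism.
The random graph $H^\alpha$ is invariant, and it is almost surely rich by Lemmas \ref{lem:rich} and \ref{lem:substitution}.
Apply Theorem \ref{thm:density} to $H^\alpha$.
\end{proof}

\subsection{Omitted edges}

\begin{lemma}\label{lem:angle}
There exists $\lambda<1$ with the following property.
Let $\Gamma$ act unitarily on a Hilbert space with no nonzero invariant vector, and let $\Pi_w$ be the orthogonal projection onto the vectors fixed by $w$.
If $w,w'$ form a standard pair, in either order, then $\|\Pi_{w'}\Pi_w\|\le\lambda$.
\end{lemma}

\begin{proof}
Since $w,w'$ are free nilpotent generators, every element of $\Gamma$ has the form
\[
w^{i}\,w'^{\,j}\,[w^k,w']\,[[w,w'],w^l]\,[[w,w'],w'^{\,m}].
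\]
Indeed, the first two factors account for the abelianization, the third for the next quotient of the lower central series, and the last two for the center.
This is a product of $26$ powers of $w$ and $w'$.

Let $f$ be a unit vector fixed by $w$, and suppose that $\|f-\Pi_{w'}f\|\le1/52$.
Then every power of $w$ or $w'$ moves $f$ by at most $1/26$, and so every $g\in\Gamma$ moves it by at most $1$.
Hence $\mathrm{Re}\langle gf,f\rangle\geq1/2$ for all $g$.
The vector of least norm in the closed convex hull of the orbit of $f$ is then nonzero and invariant, a contradiction.
So we can take $\lambda=(1-52^{-2})^{1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By ergodic decomposition, we may assume that the law of $H$ is ergodic under $\Gamma$.
The group acts on the square-integrable functions of $H$ of mean zero by $(gf)(H)=f(g^{-1}H)$, with no nonzero invariant vector.
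Let $p$ be the probability that the edge $\{1,a\}$ is omitted.
For a positive word $w$ that contains the letter $a$, let $f_w$ be the fraction of omitted edges among the $a$-edges of the path from the identity labeled by $w$, minus $p$.
It has mean zero.
If $w$ belongs to a standard pair, then $f_w=-p$ with probability at least $c_0$, by Lemma \ref{lem:words}.
Hence
\begin{equation}\label{eq:variance}
\|f_w\|^2\geq c_0p^2.
\end{equation}

Let $w_0=b$, $w_1=a$, and $w_{j+1}=w_j^{k_j}w_{j-1}$, where the integers $k_j\geq1$ are chosen successively.
Consecutive words form a standard pair, in some order.
Write $f_j=f_{w_j}$ and $\Pi_j=\Pi_{w_j}$ for $j\geq1$.
As $k_j\to\infty$, the function $f_{j+1}$ differs by $o(1)$ from $\frac1{k_j}\sum_{i<k_j}w_j^if_j$.
By the mean ergodic theorem, this average tends to $\Pi_jf_j$.
Choose $k_j$ so that $\|f_{j+1}-\Pi_jf_j\|\le2^{-j}$.
By Lemma \ref{lem:angle},
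\[
\|\Pi_{j+1}f_{j+1}\|\le\lambda\|\Pi_jf_j\|+2^{-j}.
\]
Thus $\Pi_jf_j\to0$, and so $f_j\to0$.
By \eqref{eq:variance} we get $p=0$.
Exchanging $a$ and $b$ shows that $\{1,b\}$ is also almost surely present.
By invariance, $H=G$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Suppose that the first assertion fails.
Then there are additive $L$-spanners $H_j$ and balls $B_j$, with radii tending to infinity, such that $H_j$ omits more than an $\eta$ fraction of the edges of $B_j$.
Consider the law of $g^{-1}H_j$, for $g$ uniform in $B_j$, and take a subsequential weak limit.
By Pansu's theorem \cite{Pan}, balls of radius $R$ in $G$ have $(c+o(1))R^{10}$ vertices for some $c>0$, so the limit is invariant.
The additive $L$-spanners form a closed set, so the limit is supported on them.
It omits an edge at the identity with positive probability, contrary to Theorem \ref{thm:main}.

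Suppose that the second assertion fails for arbitrarily large primes $p$.
Translate each offending spanner of $G_p$ uniformly at random, and take its preimage in $G$.
This is an invariant random subgraph of mean degree at most $4(1-\eta)$.
Fix $g,h\in\Gamma$.
A path of length at most $d_G(g,h)+L$ between their images lifts to a path from $g$.
When $p$ is large the lift ends at $h$, since reduction modulo $p$ is then injective on the ball of radius $d_G(g,h)+L$ around $g$.
So a subsequential weak limit is an invariant additive $L$-spanner of mean degree less than $4$.
This again contradicts Theorem \ref{thm:main}.
\end{proof}

\end{document}
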